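# On the structure and coloring of three classes of $P_5$-free graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** The graph $P_5$ is the chordless path on five vertices. The wheel $W_4$ consists of a chordless cycle on four vertices and a vertex adjacent to all of them. The complexity of coloring graphs with two forbidden connected five-vertex induced subgraphs is known except for three pairs: $(P_5,K_{2,3})$, $(P_5,K_{1,1,3})$ and $(P_5,W_4)$. We prove a structure theorem for each of these classes. For instance, a $(P_5,K_{2,3})$-free graph with no clique cutset is perfect, or has boundedly many types of stable sets on three vertices, or contains a set that is homogeneous up to a clique. From these theorems we obtain polynomial-time coloring algorithms for all three classes. This completes the classification.

## 1 Introduction

A graph is *$(F_1,F_2)$-free* if it has no induced subgraph isomorphic to $F_1$ or $F_2$. Král', Kratochvíl, Tuza and Woeginger [17] determined the complexity of coloring when one graph is forbidden. In particular, it is NP-hard to color a $P_5$-free graph. On the other hand, Hoàng, Kamiński, Lozin, Sawada and Shu [13] showed that the problem is polynomial for every fixed number of colors.

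Malyshev [18] studied the case of two small connected forbidden graphs. When both have five vertices, later work (see [19]) left seven pairs undecided, and Karthick, Maffray and Pastor [15] settled four of them. The other three are $(P_5,K_{2,3})$, $(P_5,K_{1,1,3})$ and $(P_5,W_4)$. Dabrowski and Paulusma [7] list them as open, even with $P_5$ replaced by $2K_2$. A series of papers [10, 20, 22] gives polynomial algorithms for the pairwise intersections of these classes. We settle the three cases themselves.

**Theorem 1.1.** *For each $F\in\{K_{2,3},K_{1,1,3},W_4\}$, a minimum coloring of a $(P_5,F)$-free graph can be found in polynomial time.*

Our approach comes from Hoàng's paper on (banner, odd hole)-free graphs [12]. He grows an odd antihole into a homogeneous set, by taking a component of the complement. It follows that a prime graph in his class is perfect or has no stable set of size three, and in the latter case it is colored by a matching algorithm. We use the same plan, with both outcomes enlarged. The set we grow may fail to be homogeneous on a clique. The matching algorithm is extended to graphs with boundedly many types of stable sets of size three.

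For $W_4$ we bound the clique-width of the graphs that cannot be decomposed, a method used by Gaspers, Huang and Paulusma [9]. Char and Karthick [2] earlier analyzed $(P_5,W_4)$-free graphs around a $C_5$ in order to bound their chromatic number.

Section 2 contains definitions and background. Section 3 contains lemmas common to the three classes. The structure theorems are proved in Sections 4, 5 and 6, and the algorithms are given in Section 7.

## 2 Definitions and background

### 2.1 Definitions

Throughout, $G$ is the graph to be colored and $H$ is its complement. **Unless we say otherwise, adjacency, cliques, stable sets and neighborhoods refer to $H$.** We write $N_A(v)=N(v)\cap A$. The complements of $K_{2,3}$, $K_{1,1,3}$ and $W_4$ are $K_3+K_2$, $K_3+2K_1$ and $2K_2+K_1$. The complement of $P_5$ is the *house*. We write $[x;a,b,c,d]$ for the house formed by a chordless cycle $abcd$ and a vertex $x$ adjacent to $a$ and $b$ only.

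A vertex outside a set $A$ is *complete* (*anticomplete*) to $A$ if it is adjacent to all (none) of $A$. Otherwise it is *mixed* on $A$. A *module* is a set on which no vertex is mixed. It is *homogeneous* if it is a proper subset with at least two vertices. A graph is *prime* if it has no homogeneous set.

A set is *anticonnected* if it induces a connected subgraph of $G$. The *anticomponents* of a set are its maximal anticonnected subsets. We call $G$ an *atom* if it is connected and no clique of $G$ is a cutset of $G$.

Let $H_\Delta$ be the spanning subgraph of $H$ formed by the edges that lie in triangles. Let $\tau(H)$ be the number of distinct neighborhoods in $H_\Delta$. Thus $\tau(H)=1$ exactly when $\alpha(G)\le2$.

By the Strong Perfect Graph Theorem [4], if $G$ is $P_5$-free and imperfect, then $H$ has an odd hole.

### 2.2 Ramsey arguments

*Bounded* means bounded by a constant independent of the graph. *Many* and *large* mean exceeding any prescribed constant, provided the quantity we started from is large enough.

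**Theorem 2.1** ([1, 8]). *For every $m$, a 0/1 matrix with sufficiently many distinct rows has rows $x_1,\dots,x_m$ and columns $s_1,\dots,s_m$ such that the entry $(x_i,s_j)$ is 1 exactly when $i=j$, or exactly when $i\ne j$, or exactly when $i\le j$.*

We call the three corresponding bipartite graphs the *patterns* of order $m$. The first is $mK_2$. The other two are prime for $m\ge3$.

A sequence of tuples of vertices is *uniform* if equality and adjacency between an entry of the $i$th tuple and an entry of the $j$th depend only on their coordinates and on the relative order of $i$ and $j$. By Ramsey's theorem, a long sequence has a long uniform subsequence. In it, each coordinate is constant or runs through a clique or a stable set, and different tuples share only the constant entries.

### 2.3 Clique-width

Two disjoint sets form a *tame* pair if the vertices of one have boundedly many neighborhoods in the other. This relation is symmetric. We use the following facts.

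- **(C1)** Cographs have clique-width at most two. Boundedly many complementations, of an induced subgraph or between two disjoint sets, preserve bounded clique-width [14]. Hence a graph has bounded clique-width if it can be partitioned into boundedly many pairwise tame sets of bounded clique-width.
- **(C2)** $(K_3,2K_2+K_1)$-free graphs have bounded clique-width [6].
- **(C3)** If the vertices can be ordered so that the vertices of each initial segment have at most $c$ neighborhoods in the rest, then the clique-width is at most $c+1$. (Label the vertices by these neighborhoods.)
- **(C4)** Graphs of bounded clique-width can be optimally colored in polynomial time [16, 21].

## 3 The structure of $P_5$-free atoms

In this section $H$ is house-free. We begin with some standard facts.

**Observation 3.1.**

1. *No vertex is mixed on two disjoint anticonnected sets that are complete to each other.*
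2. *If $y,s$ are non-adjacent, then each anticomponent of $N(y)\cap N(s)$ is a module of $H[N(y)]$. Let $A\subseteq N(y)$. If $H[A]$ is prime, then $N_A(s)$ is $A$ or a clique. If $H[A]$ is $mK_2$, then $N_A(s)$ is a clique or a union of edges of $H[A]$.*
3. *Suppose $v$ is complete to a clique $K$ and anticomplete to an edge $xx'$ outside $K$. Then $N_K(x)$ and $N_K(x')$ are nested.*
4. *A vertex outside a five-vertex hole $C=v_0\dots v_4$ has in $C$ no neighbor, one neighbor, two neighbors, three consecutive neighbors, or five neighbors.*

*Proof.* A vertex mixed on an anticonnected set is mixed on two non-adjacent vertices of it. So a failure of (1) gives a house $[s;x,y,x',y']$. A failure of the first statement of (2) gives a house $[t;y,a,s,a']$. The rest of (2) follows by applying this statement in $H[A\cup\{y,s\}]$. A failure of (3) gives a house $[v;k,k',x',x]$. A vertex $x$ violating (4) is adjacent to $v_{i-1},v_{i+1},v_{i+2}$ but not to $v_i$, for some $i$. This gives $[v_{i+2};x,v_{i+1},v_i,v_{i-1}]$. $\square$

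Let $U(C)$ be the set of vertices complete to $C$. A *clone* of $v_i$ is a vertex that can replace $v_i$ in $C$. By (4), $U(C)$ is complete to every clone.

The next lemma is our version of the growing step of [12].

**Lemma 3.2.** *Let $G$ be an atom, and let $y$ be complete to a non-empty anticonnected set $A$. Let $Y$ be the anticomponent containing $y$ of the set of vertices complete to $A$. Let $X$ be the anticomponent containing $A$ of the set of vertices complete to $Y$. Let $R$ consist of the other vertices complete to $Y$, and let $S=V(H)-(X\cup Y\cup R)$. Then*

1. *$S$ contains an edge;*
2. *no vertex of $S$ is complete to $A$ or to $Y$;*
3. *every vertex of $S$ is anticomplete to $X$ or to $Y$.*

*Proof.* In $G$, the set $S$ separates $X$ from $Y$, which gives (1). Statement (2) follows from the definitions. Statement (3) follows from (2) and Observation 3.1(1). $\square$

A pair $(y,A)$ is an *anchor* if

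- $A\subseteq N(y)$ is anticonnected and triangle-free,
- $N_A(s)$ is $A$ or a clique for every non-neighbor $s$ of $y$, and
- no two cliques of $H[A]$ together meet all edges of $H[A]$.

By Observation 3.1(2), $(y,A)$ is an anchor whenever $A\subseteq N(y)$ induces a prime pattern of order five or a hole of length at least seven. When Lemma 3.2 is applied to an anchor, $N_A(s)$ is a clique for every $s\in S$. Therefore

$$\text{any two vertices of } S \text{ are anticomplete to some edge of } H[A]. \tag{$*$}$$

**Lemma 3.3.** *Let $C=v_0\dots v_4$ be a five-vertex hole with $|U(C)|$ minimum. Let $de$ be an edge with $N_C(d)=\{v_0\}$ and $N_C(e)=\{v_2,v_3\}$. Then every $u\in U(C)$ is adjacent to $d$ or $e$.*

*Proof.* Suppose $u$ is adjacent to neither. Let $C'$ be the hole $ev_2v_1v_0d$. A vertex $z\in U(C')-U(C)$ would be a clone of $v_1$, hence adjacent to $u$, and then $[v_4;v_3,u,z,e]$ would be a house. So $U(C')\subseteq U(C)-\{u\}$, a contradiction. $\square$

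**Lemma 3.4.** *Fix $m$. Suppose $H$ is (house, $K_3+K_2+K_1$)-free, $\omega(H)\le m$, and no neighborhood in $H$ contains an induced pattern of order $m$. Then $\tau(H)$ is bounded.*

*Proof.* Since $\omega(H)\le m$, each non-constant coordinate of a long uniform sequence runs through a stable set. So, by Theorem 2.1, there is a constant $c$ such that each $H[N(t)]$ has at most $c$ distinct neighborhoods.

Suppose $\tau(H)$ is large. Theorem 2.1 gives a long uniform sequence $(x_i,s_i)$ such that $x_is_j\in E(H_\Delta)$ exactly when $i=j$, or exactly when $i\ne j$, or (after shifting indices) exactly when $i<j$. The $x_i$ and the $s_i$ form two disjoint stable sets. All edges of $H[N(t)]$ belong to $H_\Delta$, and so

(1) *no vertex $t$ is adjacent to both $x_i$ and $s_i$ for more than $c$ indices $i$.*

Consider first the last two cases. Let $t_i$ be a common neighbor of $x_i$ and $s_{i+1}$. For $h<i$ and $l>i+1$, the vertex $t_i$ is adjacent to $x_h$ or $s_l$, for otherwise $[t_i;x_i,s_{i+1},x_h,s_l]$ is a house. So $t_i$ is complete to $\{x_h:h\le i\}$ or to $\{s_l:l>i\}$.

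By symmetry, assume the former for many $i$. For these $i$, both $t_i$ and $s_{i+1}$ lie in $N(x_1)$. Choose $c+2$ of them whose vertices $s_{i+1}$ have the same neighborhood in $H[N(x_1)]$, and let $j$ be the largest. Then $t_j$ is adjacent to $x_{i+1}$ and $s_{i+1}$ for the other $c+1$ indices, contrary to (1).

In the first case, choose triangles $T_i=(x_i,s_i,t_i)$ and make their sequence uniform. By (1), the $t_i$ are distinct, and $t_i$ is not complete to $\{x_j,s_j\}$ for $j\ne i$. Hence $T_i\cup T_j$ contains no triangle other than $T_i$ and $T_j$. The edges between them therefore form a matching. There is at most one such edge, since two would give a house.

Rename the coordinates $a_i,b_i,d_i$ so that, for $i<j$, the only possible edge is $a_ib_j$. Then $T_2\cup\{b_1,d_1,d_3\}$ induces $K_3+K_2+K_1$, a contradiction. $\square$

## 4 The structure of $(P_5,K_{2,3})$-free graphs

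A *fringed set* of $H$ is a pair $(X,B)$ of disjoint sets such that

- $B$ is stable, possibly empty, and all neighbors of $B$ lie in $X$,
- $|X|\ge2$ and $X$ is a module of $H-B$, and
- some vertex outside $X\cup B$ is complete to $X$.

This is a special kind of split in the sense of Cunningham [5].

**Lemma 4.1.** *Let $G$ be a $(P_5,K_{2,3})$-free atom. If $H$ has an anchor, then $H$ has a fringed set.*

*Proof.* Apply Lemma 3.2 to the anchor $(y,A)$, and let $pq$ be any edge in $S$. By $(*)$, a common non-neighbor of $p,q$ in $Y$ would give $K_3+K_2$. So $Y$ has a vertex $y_1$ adjacent to $p$ but not $q$, and a vertex $y_2$ adjacent to $q$ but not $p$. By Lemma 3.2(3), $p$ and $q$ are anticomplete to $X$.

Let $x\in X$. Since $[x;y_1,y_2,q,p]$ is not a house, $py_1xy_2q$ is a hole. A vertex $r\in R$ forms a triangle with an edge of $H[A]$, so it is adjacent to $p$ or $q$. By Observation 3.1(4), it is adjacent to both.

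Thus the vertices outside $R$ with a non-neighbor in $R$ are isolated vertices of $H[S]$. They form a clique of $G$ separating $R$ from $Y$, so $R=\emptyset$. Let $B$ be the set of vertices of $S$ with a neighbor in $X$. These vertices are isolated in $H[S]$ and anticomplete to $Y$. Hence $(X,B)$ is a fringed set. $\square$

**Theorem 4.2.** *There is a constant $c$ such that every $(P_5,K_{2,3})$-free atom $G$ satisfies one of the following.*

1. *$G$ is perfect.*
2. *$\tau(H)\le c$.*
3. *$H$ has a fringed set.*

*Proof.* Assume (1) and (3) fail. By Lemma 4.1 there is no anchor, so no neighborhood contains a prime pattern of order five.

Suppose $A\subseteq N(y)$ induces $3K_2$. A vertex complete to one of its edges has a neighbor in each of the others, since $H$ is $(K_3+K_2)$-free. By Observation 3.1(2), $(y,A)$ is then an anchor, a contradiction.

By Lemma 3.4, it remains to bound $\omega(H)$. The vertices anticomplete to a given edge induce a triangle-free graph. So it suffices to find five edges such that every vertex is anticomplete to one of them.

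Suppose first that $H$ has a five-vertex hole, and choose one, $C$, with $|U(C)|$ minimum. If $U(C)=\emptyset$, its edges will do, by Observation 3.1(4). Otherwise apply Lemma 3.2 with $A=C$, and let $pq$ be an edge in $S$. By Observation 3.1(2), $N_C(p)$ and $N_C(q)$ are cliques. There are two possibilities.

- *Some $u\in Y$ is adjacent to neither $p$ nor $q$.* Then the two cliques together meet every edge of $C$. We may assume $N_C(p)=\{v_2,v_3\}$, and then $v_0\in N_C(q)$. If $q$ is adjacent to $v_1$, then $[u;v_1,v_2,p,q]$ is a house. The case of $v_4$ is symmetric. So $N_C(q)=\{v_0\}$, contrary to Lemma 3.3.
- *There is no such $u$.* As in Lemma 4.1, there are $y_1,y_2\in Y$ such that $C'=py_1v_0y_2q$ is a hole in which every vertex of $C$ is a clone of $v_0$. Hence $U(C')\subseteq U(C)-\{y_1\}$, a contradiction.

Now suppose a shortest odd hole $C=v_0v_1\dots$ of $H$ has length $\ell\ge7$. No vertex is complete to $C$, since there is no anchor.

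Suppose $x\notin C$ has two consecutive neighbors on $C$. We may assume $x$ is adjacent to $v_0,v_1$ and not to $v_2$. It is not adjacent to $v_3$ because $H$ has no house, nor to $v_4$ because $H$ has no $C_5$. Then $\{x,v_0,v_1,v_3,v_4\}$ induces $K_3+K_2$, a contradiction.

So if $x$ has at least two neighbors on $C$, they divide $C$ into paths of length at least two. One path is odd and forms an odd hole with $x$, so it has length $\ell-2$. Thus the closed neighborhood of any vertex meets $C$ within three consecutive vertices, and any five edges of $C$ will do. $\square$

## 5 The structure of $(P_5,K_{1,1,3})$-free graphs

A *center* is a vertex anticomplete to a triangle of $H$, that is, the center of a claw of $G$. A vertex $u$ is *dominated* if $N_G(u)\subseteq N_G(v)$ for some $v\ne u$. A vertex $y$ is *reducible* if the following hold in $G$:

- $N_G(y)$ contains exactly one pair $p,q$ of non-adjacent vertices,
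- $p$ and $q$ are centers, and
- the common non-neighbors of $p$ and $q$ form a stable set.

In the next two lemmas, $G$ is a prime $(P_5,K_{1,1,3})$-free atom with no dominated center and no reducible vertex.

**Lemma 5.1.** *No neighborhood in $H$ contains an induced pattern of order seven.*

*Proof.* We first prove that

(1) *there is no anchor $(y,A)$ with $|A|\ge9$.*

Apply Lemma 3.2 to such an anchor. By $(*)$, two vertices of $S$ with a common non-neighbor in $Y$ are adjacent. Since $H$ is prime, some vertex $s$ is mixed on a component of $H[X]$. Then $s$ lies in $S$ and is anticomplete to $Y$. Moreover, $X$ contains an edge $aa'$ with $s$ adjacent to $a$ but not $a'$.

If $|Y|\ge2$, some $t\in S$ is mixed on $Y$. It is anticomplete to $X$ and adjacent to $s$. A neighbor $y_1\in Y$ of $t$ gives the house $[a';a,y_1,t,s]$. So $Y=\{y\}$, and $S=N_G(y)$ is a clique of $H$.

Three vertices of $S$ would be anticomplete to three vertices of $A$, two of them non-adjacent, giving $K_3+2K_1$. Hence $S=\{p,q\}$, and $p,q$ are centers by $(*)$.

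Suppose $t$ is mixed on an anticomponent of $N(p)\cap N(q)$. Then $t\in N(y)$, and $t$ is non-adjacent to $p$, say. This gives a house $[t;y,b,p,b']$ with $b,b'$ in that anticomponent. So these anticomponents are modules, and hence single vertices. Thus $y$ is reducible. This proves (1).

By (1), it remains to exclude a set $A\subseteq N(y)$ inducing $7K_2$, with edges $e_1,\dots,e_7$. Use Observation 3.1(2) and the absence of $K_3+2K_1$. A non-neighbor of $y$ has at most one neighbor in $A$, or is complete to $A$, or has neighborhood $A-e_j$ in $A$ for some $j$. In the last case we call $e_j$ *exposed*, and denote such a vertex by $s_j$.

Since $H$ is prime, we may write $e_k=p_kq_k$ and choose $b_k$ adjacent to $p_k$ but not $q_k$.

(2) *If $e_j$ and $e_k$ are distinct exposed edges, then $b_k\notin N(y)$.*

Suppose $b_k\in N(y)$. For $i\in\{j,k\}$, let $M_i$ be the anticomponent of $N(y)\cap N(s_i)$ containing $A-e_i$. It is a module of $H[N(y)]$ avoiding $p_i$, so $p_i$ is anticomplete to it. In particular $b_k\notin M_k$.

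If $b_k$ is anticomplete to $M_k$, then it is not adjacent to $s_k$, and $\{s_k,p_j,q_j,b_k,q_k\}$ induces $K_3+2K_1$. So $b_k$ is complete to $M_k$, and hence adjacent to $p_j$. But $b_k\in M_j$, because it is mixed on $e_k\subseteq M_j$. This contradiction proves (2).

Suppose $e_1,e_2,e_3$ are exposed. By (2), $N_A(b_i)=\{p_i\}$ for $i\le3$. The vertices $b_1,b_2,b_3$ are anticomplete to the triangle $yp_4q_4$, so they form a triangle. This triangle is anticomplete to $q_1,q_2$, a contradiction. Hence five of the edges are not exposed. With $y$ they form an anchor, contrary to (1). $\square$

**Lemma 5.2.** *$\alpha(G)$ is bounded.*

*Proof.* **In this proof, adjacency refers to $G$.** Two adjacent vertices have at most two common neighbors in any stable set.

(1) *$G$ has no induced $K_{14,14}$.*

Suppose it has one, with sides $A$ and $B$. A *trace* is a set $N_G(v)\cap A$, and it is *big* if it has at least seven vertices. Two distinct traces sharing three vertices belong to non-adjacent vertices, so they are nested, as $G$ is $P_5$-free.

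Let $T$ be a minimal big trace. A big trace not containing $T$ has at most two vertices in $T$. It thus has at least five in $A-T$, which has at most seven. So any two such traces are nested, and together they all cover at most two vertices of $T$. Hence there are distinct $a,a'\in T$ that no big trace separates.

Both are centers, so neither is dominated. Choose $t$ adjacent to $a$ but not $a'$, and $t'$ adjacent to $a'$ but not $a$. Their traces are not big, so some $a''\in A$ is adjacent to neither. Each has at most two neighbors in $B$, so some $b\in B$ is adjacent to neither. Now $t\,a\,b\,a'\,t'$ or $t\,t'\,a'\,b\,a''$ is a $P_5$. This proves (1).

(2) *$G$ has no large induced matching.*

Let $X_1,X_2,\dots$ be many disjoint, pairwise anticomplete, connected sets of size at least two. Enlarge them, keeping these properties, until their union is maximal. Choose $s_i$ mixed on $X_i$, and an edge $x_ix_i'$ of $X_i$ with $s_i$ adjacent to $x_i$ only. By maximality, $s_i$ has a neighbor in another set $X_{f(i)}$. By Observation 3.1(1), $s_i$ is complete or anticomplete to each $X_j$ with $j\neq i$.

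Pass to a large index set $I$ on which this alternative depends only on whether $i<j$. Three vertices $s_i$ complete to three sets $X_j$ would give $K_{1,1,3}$, whether or not two of them are adjacent. So $s_i$ is anticomplete to $X_j$ for distinct $i,j\in I$. Then $s_i$ and $s_j$ are non-adjacent, for otherwise $x_i'x_is_is_jx_j$ is a $P_5$. They have no common neighbor $x$ in any $X_l$, for otherwise $x_is_ixs_jx_j$ is a $P_5$.

Hence the sets $X_i\cup\{s_i\}\cup X_{f(i)}$, for $i\in I$, form a new family of the same kind. Start from a large induced matching and apply this step three times. After the first step, no set is a clique. After the second, each set contains a claw centered at $s_i$. In the third, some vertex is complete to a claw, which gives $K_{1,1,3}$. This proves (2).

Now suppose $G$ has a large stable set. Its vertices have distinct neighborhoods, as $G$ is prime. Theorem 2.1 gives a long uniform sequence $(y_i,r_i)$ with the $y_i$ in this set. The last two patterns give $K_{1,1,3}$ or $K_{14,14}$. So $r_i$ is adjacent to $y_j$ exactly when $i=j$. By (2), the $r_i$ form a clique.

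Let $J$ be the set of all $y_i$ and $r_i$. Call a vertex *heavy* if it is adjacent to all but at most two of the $r_i$. No three heavy vertices are pairwise non-adjacent.

The set $J-\{y_i,r_i\}$ induces a prime graph. By Observation 3.1(2), each neighbor of $y_i$ is heavy or anticomplete to this set. Suppose many $y_i$ have a neighbor $x_i$ that is not heavy. Then $x_i$ is adjacent to $r_i$, for otherwise $x_iy_ir_ir_jy_j$ is a $P_5$. Also $x_i$ is not adjacent to $x_j$, for otherwise $y_ix_ix_jr_jr_k$ is a $P_5$. The edges $x_iy_i$ then contradict (2). We keep only the indices $i$ for which all neighbors of $y_i$ are heavy.

Let $\mathcal E_i$ be the set of non-adjacent pairs in $N_G(y_i)$. It is non-empty, since $G$ is an atom.

(3) *One cannot choose distinct pairs $\{s_i,s_i'\}\in\mathcal E_i$ for many indices $i$.*

Otherwise make $(y_i,s_i,s_i')$ uniform. We may assume the $s_i$ are distinct. Being heavy, they form a clique. So $s_i$ is not adjacent to $y_j$ for $j\ne i$, as uniformity would give $K_{1,1,3}$.

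If all $s_i'$ equal one vertex $z$, then $y_1zy_2s_2s_3$ is a $P_5$. So the $s_i'$ are distinct and have the same properties as the $s_i$. For $i\ne j$, the vertex $s_i$ is adjacent to $s_j'$, for otherwise $y_is_is_jy_js_j'$ is a $P_5$. The pairs with $i\ge2$ thus form an induced matching of $H$ inside $N_H(y_1)$, contrary to Lemma 5.1. This proves (3).

Make a maximal choice of distinct pairs as in (3). For every unused index $i$, the set $\mathcal E_i$ consists of chosen pairs. So three indices, say $1,2,3$, have the same set $\mathcal E_i$. The vertices in its pairs are complete to $\{y_1,y_2,y_3\}$, so they are pairwise non-adjacent centers. As they are heavy, there are only two of them, $p$ and $q$.

Let $M$ be a component of the graph induced by the common non-neighbors of $p,q$. It is anticomplete to $y_1,y_2,y_3$. Suppose $|M|\ge2$. Then some $t\notin M$ is adjacent to $a$ but not $a'$, for an edge $aa'$ of $M$. We may assume $t$ is adjacent to $p$. Then $t$ misses one of $y_1,y_2,y_3$, say $y_1$, and $y_1ptaa'$ is a $P_5$. Hence $|M|=1$ for every such $M$, and $y_1$ is reducible, a contradiction. $\square$

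Lemmas 3.4, 5.1 and 5.2 give the following.

**Theorem 5.3.** *There is a constant $c$ such that every prime $(P_5,K_{1,1,3})$-free atom has a dominated center, has a reducible vertex, or satisfies $\tau(H)\le c$.* $\square$

## 6 The structure of $(P_5,W_4)$-free graphs

In this section $G$ is a prime $(P_5,W_4)$-free atom, and adjacency again refers to $H$. The vertices anticomplete to an edge induce a $(K_2+K_1)$-free graph, that is, a complete multipartite graph.

**Lemma 6.1.** *If $H$ contains a $C_7$ but no $C_5$, then $H$ has bounded clique-width.*

*Proof.* Let $C=v_0\dots v_6$ be a hole, and let $x\notin C$ be not complete to $C$. Consider the maximal runs of non-neighbors of $x$ on $C$.

No run has five or more vertices, since $H$ has no $2K_2+K_1$. No run has two, since $H$ has no $C_5$. If $\{v_i\}$ is a run, then $x$ misses $v_{i\pm2}$, since $H$ has no house. As $C$ is odd, some run has three or four vertices. Finally, $N_C(x)=\{v_0,v_1,v_2\}$ is impossible, since $\{x,v_1,v_3,v_4,v_6\}$ would induce $2K_2+K_1$. So $N_C(x)$ is some $\{v_{i-1},v_{i+1}\}$ or consists of four consecutive vertices.

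Thus a vertex outside any $C_7$ has two, four or seven neighbors on it. If $x$ could replace $v_i$ in $C$, then $\{x,v_i\}$ would therefore be homogeneous. So only four and seven occur. By Observation 3.1(2), the vertices complete to $C$ are complete to all the other vertices. As $G$ is connected, there are none.

Let $B_i$ be the set of vertices with neighbors $v_i,\dots,v_{i+3}$. The set $B_0\cup B_1$ is anticomplete to $v_5v_6$, so it is complete multipartite. At most one of its parts meets both $B_0$ and $B_1$, because $v_0$ is mixed on such a part. Hence $B_0,B_1$ is tame.

An edge $xy$ with $x\in B_0$ gives the hole $xv_0v_6v_5y$ if $y\in B_2$, and the house $[v_1;x,v_0,v_6,y]$ if $y\in B_3$. So all pairs $B_i,B_j$ are tame, and (C1) applies. $\square$

**Lemma 6.2.** *If $H$ contains a $C_5$, then $H$ has bounded clique-width.*

*Proof.* Choose a hole $C=v_0\dots v_4$ with $U=U(C)$ smallest. Indices are taken modulo 5, and we use the symmetries of $C$ freely. By Observation 3.1(4), $V(H)$ is partitioned into the following *classes*, where $v_i\in F_i$.

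| Class | Neighbors in $C$ |
|---|---|
| $O$ | none |
| $D_i$ | $v_i$ |
| $E_i$ | $v_{i-2},v_{i+2}$ |
| $F_i$ | $v_{i-1},v_{i+1}$ |
| $T_i$ | $v_{i-1},v_i,v_{i+1}$ |
| $U$ | all |

Put $Z_i=O\cup F_i\cup D_{i-1}\cup D_{i+1}$ and $M_i=Z_i\cup T_i\cup D_i\cup E_{i-2}\cup E_{i+2}$.

(1) *$M_i$ is complete multipartite, $Z_i$ is one of its parts, and any two classes in $M_i$ form a tame pair.*

Indeed, $M_i$ is anticomplete to the edge $v_{i-2}v_{i+2}$, and $Z_i$ is the part of $v_i$. If another part meets two classes, then $v_{i-1}$ or $v_{i+1}$ is mixed on it. By Observation 3.1(1), there are at most two such parts. This proves (1).

Recall that $U$ is complete to $F_0\cup T_0$. Replacing $v_0$ by a clone and using Observation 3.1(4), we see that $F_0\cup T_0$ is anticomplete to $F_2\cup T_2\cup E_0$. We also have the following, where each small letter denotes a vertex of the corresponding class.

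- $T_0$ is complete to $F_1$, for otherwise $[t;v_0,v_1,v_2,f]$ is a house.
- $T_0$ is anticomplete to $D_2$, for otherwise $[v_0;t,v_1,v_2,d]$ is a house.
- $E_0$ is anticomplete to $F_1$, for otherwise $[e;f,v_2,v_1,v_0]$ is a house.
- $E_0$ is anticomplete to $E_2$, for otherwise $[v_2;e,v_3,v_4,e']$ is a house.

(2) *If $E_0\ne\emptyset$, then $D_1=D_4=\emptyset$. If $E_0$ and $E_2$ are both non-empty, then both are stable.*

Vertices $e\in E_0$ and $d\in D_1$ are adjacent by (1), giving $[v_3;e,v_2,v_1,d]$. An edge of $E_0$, a vertex of $E_2$, $v_4$ and $v_1$ induce $2K_2+K_1$. So (2) holds.

(3) *$T_0$ is a clique, and $T_0,T_1$ is tame.*

Let $t,t'\in T_0$ be non-adjacent. Since $H$ is prime, we may assume some $x$ is adjacent to $t$ but not $t'$. By the above, $x\in T_{\pm1}\cup E_{\pm1}$. So $x$ is adjacent to exactly one of $v_1,v_4$, say $v_1$, and $[x;t,v_1,t',v_4]$ is a house. Thus $T_0$ is a clique.

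By Observation 3.1(3) with $v=v_4$, the sets $T_0-N(t)$ for $t\in T_1$ are nested. Two of them share at most one vertex, or we get $2K_2+K_1$ with $v_3$. So there are at most three such sets, and (3) holds.

The only pairs of classes not yet known to be tame are
$$(F_i,F_{i+1}),\quad (D_i,F_{i\pm2}),\quad (D_i,E_i),\quad (T_{i\pm1},E_i),$$
and the pairs formed by $U$ and a class of $B=O\cup\bigcup_i(D_i\cup E_i)$.

Let $L=O\cup\bigcup_i(D_i\cup F_i)$. Let $D_i^*$ be the set of vertices of $D_i$ with a neighbor in $E_i$.

(4) *$L$ is triangle-free, and $D_0^*$ is anticomplete to $F_2\cup F_3$.*

The edges of types $F_iF_{i+1}$, $D_iD_{i+1}$ and $D_iF_i$ form no triangle. Up to symmetry, any other edge of $L$ is $df$ with $d\in D_0$ and $f\in F_2$. A common neighbor $x\in L$ lies in $F_3\cup D_4$, and then $[x;d,f,v_1,v_0]$ is a house. A neighbor $x\in E_0$ of $d$ is adjacent to $f$ by (1), and gives the same house. So (4) holds.

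(5) *No vertex of $T_0$ is mixed on both $E_1$ and $E_4$. If $T_1$ and $T_4$ are both non-empty, then each forms a tame pair with $E_0$.*

Suppose $t\in T_0$ is adjacent to $e\in E_1$ and misses $f\in E_1$ and $f'\in E_4$. By (2), $\{t,e,f',v_2,f\}$ induces $2K_2+K_1$.

Next, let $t\in T_1$, $t'\in T_4$ and $e\in E_0$. If $e$ is adjacent to both $t$ and $t'$, then $[v_1;v_0,t,e,t']$ is a house. If it is adjacent to neither, then $\{t,v_1,t',v_4,e\}$ induces $2K_2+K_1$. So $t$ and $t'$ have complementary neighborhoods in $E_0$. This proves (5).

We now turn to $U$.

(6) *If $xx'$ is an edge in $B$, and $u\in U$ is adjacent to $x$ but not $x'$, then $N_C(x')\subseteq N_C(x)$.*

Suppose $v\in N_C(x')-N_C(x)$. Then $x$ and $v$ lie in one anticomponent of $N(u)\cap N(x')$, which is a module of $H[N(u)]$. Since $C$ is prime, this module meets $C$ only in $v$. So $x$ is a clone of $v$, contrary to $x\in B$. This proves (6).

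(7) *$U$ is a clique, and each $u\in U$ is anticomplete to an edge in $B$.*

Apply Lemma 3.2 with $A=C$ and $y=u$. Then $S\subseteq B$, and it suffices to show $Y=\{u\}$. Otherwise some vertex $o$ is mixed on $Y$, and $o\in O$ by Lemma 3.2(3). By (1), $O$ is both complete and anticomplete to each $D_i$, so all $D_i$ are empty. Since $O$ is stable, an edge in $S$ has an end $e$ in some $E_i$. Then $e$ is anticomplete to $Y$ and adjacent to $o$. A neighbor of $o$ in $Y$ now contradicts (6). So (7) holds.

(8) *Suppose $u\in U$ is mixed on a stable subset $Y$ of a class of $B$. Then some $z\in B-N(u)$ is complete to $Y$, and $N_C(z)\subseteq N_C(e)$ for $e\in Y$.*

Let $e,f\in Y$ be a neighbor and a non-neighbor of $u$, and let $xx'$ be the edge given by (7). Either $f\in\{x,x'\}$, or $\{x,x',u,e,f\}$ has five vertices and does not induce $2K_2+K_1$. In both cases some $z\in\{x,x'\}$ has a neighbor in $Y$.

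The classes of $z$ and $Y$ are not $E_i$ and $E_{i\pm2}$, which are anticomplete. They are not $D_i$ and $E_i$, because by (6) and Lemma 3.3 every edge between these is complete to $U$. In all other cases both lie in some $M_i$, so $z$ is complete to $Y$. Now (6), applied to the edge $ez$, gives (8).

Since $O\cup D_i$ is stable, (8) shows that no vertex of $U$ is mixed on $O$ or on any $D_i$.

(9) *No $u\in U$ is mixed on two classes $E_i$.*

Suppose $u$ is mixed on $E_0$ and $E_j$, where $j\in\{1,2\}$. Let $e\in E_0$ and $e'\in E_j$ be neighbors of $u$.

Let $j=2$. By (2) and (8), $u$ has non-neighbors $z\in O\cup D_2$ and $z'\in O\cup D_0$, complete to $E_0$ and $E_2$ respectively. If $z\in O$, then $[v_2;e,u,e',z]$ is a house. So $z\in D_2$, and symmetrically $z'\in D_0$. By (6), $ze'$ and $z'e$ are non-edges. Then $\{z,e,z',e',v_1\}$ induces $2K_2+K_1$.

Let $j=1$, and let $f\in E_0$ and $f'\in E_1$ be non-neighbors of $u$. By (6), $ef'$ and $fe'$ are non-edges. The vertex $v_2$ is mixed on both, so all four vertices lie in one part of $M_3$. As they were arbitrary, $E_0\cup E_1$ is stable. By (2) and (8), $u$ has a non-neighbor $z\in O\cup D_3$, which is complete to $E_0\cup E_1$ by (1). Then $[v_2;e,u,e',z]$ is a house. This proves (9).

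Let $Q_i$ be the set of vertices of $U$ mixed on $E_i$. If one of $T_{i-1},T_{i+1}$ is empty, add to $Q_i$ the vertices of the other that are mixed on $E_i$. Then $Q_i$ is a clique complete to $v_i$. By (5) and (9), the five sets $Q_i$ are disjoint.

Partition $V(H)$ into the five sets $E_i\cup D_i^*\cup Q_i$ and what remains of $L$, of $U$ and of each $T_i$. By the above, these sets are pairwise tame. The remainders have bounded clique-width by (3), (4), (7) and (C2). By (C1), it suffices to treat $E\cup D\cup Q$, where $E=E_0$, $D=D_0^*$ and $Q=Q_0$.

From now on, a *part* is a part of the complete multipartite graph $H[E]$. The *trace* of $e\in E$ is $N_Q(e)$.

(10) *Vertices in different parts have nested traces. A vertex $k\in Q$ is mixed on at most one part, and its neighbors in that part all have the same trace.*

The first two assertions follow from Observation 3.1(3), with $v=v_0$, and Observation 3.1(1). Let $k$ be mixed on a part $Y$. Some $z$ is complete to $Y$ and adjacent to neither $k$ nor $v_0$: use (8) if $k\in U$, take $v_3$ if $k\in T_1$, and take $v_2$ if $k\in T_4$.

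Suppose $e,e'\in N_Y(k)$, and $k'\in Q$ is adjacent to $e$ but not $e'$. Since $[k';k,e,z,e']$ is not a house, $k'$ is adjacent to $z$. The edge $ze'$ then contradicts Observation 3.1(3). This proves (10).

(11) *$H[E\cup Q]$ has bounded clique-width.*

Order $E$ by increasing size of trace. Among vertices with traces of equal size, keep each part consecutive, and within a part keep equal traces consecutive. Insert each $k\in Q$ just before its first neighbor $e$ in $E$. By (10), $k$ is adjacent to all later vertices of $E$ outside the part of $e$. Within that part, it is adjacent to all vertices or exactly to those with the trace of $e$.

Cut the order into a left and a non-empty right segment. Let $e^*$ be the first vertex of $E$ on the right, and let $\sigma$ be the size of its trace. Call a part *split* if it meets both segments.

At most one split part has traces of size $\sigma$ on both sides. Every other split part has a left trace smaller than $\sigma$ or a right trace larger than $\sigma$. Suppose two parts are of the same one of these two kinds. Then we can choose a left and a right trace in each, with both left traces smaller than both right traces. By nestedness, some $k$ lies in both right traces and in neither left trace. It is mixed on both parts, contrary to (10). So at most three parts are split.

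A left vertex of $E$ has no right neighbor in $Q$, and is adjacent to all right vertices of $E$ outside its part. A left vertex of $Q$ is adjacent to all right vertices, except possibly within one part that is split or contains $e^*$. If there is such an exception, then among the right vertices of that part it sees none, or exactly those with the trace of $e^*$. So (C3) gives (11).

(12) *$H[E\cup D]$ has bounded clique-width.*

Two vertices $d,d'\in D$ have nested neighborhoods in each part, or we get $2K_2+K_1$ with $v_1$. Suppose they have a common neighbor $e\in E$. Then each neighbor $e'$ of $d$ in another part is adjacent to $d'$, for otherwise $[e';d,e,d',v_0]$ is a house. It follows that if $d$ has neighbors in at least two parts, and $d'$ has a neighbor in one of them, then $N_E(d)=N_E(d')$.

Complement the subgraph on $E$. Each component of the resulting graph is a threshold graph, or consists of pairwise anticomplete cliques and a stable set of vertices with a common neighborhood. So (C1) gives (12).

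It remains to combine (11) and (12). A vertex $e\in E$ with a neighbor $d\in D$ is complete to $Q$. For $Q\cap U$ this was shown in the proof of (8). A non-neighbor $t\in T_1$ would give $[v_3;e,v_2,t,d]$, and $T_4$ is symmetric.

Suppose two parts $Y,Y'$ each have both a neighbor in $D$ and a non-neighbor in $Q$. Let $k,k'\in Q$ miss $f\in Y$ and $f'\in Y'$ respectively. Each of the two parts has a vertex complete to $Q$. By (10), $k$ is complete to $Y'$ and $k'$ is complete to $Y$. Then the traces of $f$ and $f'$ are not nested, a contradiction. So there is at most one such part $Y$.

Let $E'$ consist of the parts complete to $Q$, and of the vertices of $Y$ (if it exists) complete to $Q$. Then $E-E'$ is anticomplete to $D$, and the pairs $(E',E-E')$ and $(D,Q)$ are tame. So $E'\cup D$ and $(E-E')\cup Q$ form a tame pair. The lemma follows from (11), (12) and (C1). $\square$

A hole of length at least nine contains $2K_2+K_1$. So Lemmas 6.1 and 6.2 give the following.

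**Theorem 6.3.** *There is a constant $c$ such that every prime $(P_5,W_4)$-free atom is perfect or has clique-width at most $c$.* $\square$

## 7 Finding a minimum coloring in polynomial time

As in [15, 19], we give the vertices positive integer weights $w$ and measure running time in terms of the total weight $n$. A vertex whose weight becomes zero is deleted. A *$k$-coloring* of $(G,w)$ is a list of at most $k$ cliques of $H$ covering each vertex $v$ at least $w(v)$ times. The least such $k$ is $\chi_w(G)$.

### 7.1 The matching algorithm

**Lemma 7.1.** *For fixed $c$, a minimum coloring of $(G,w)$ can be found in polynomial time when $\tau(H)\le c$.*

*Proof.* Replace each vertex $v$ of $H$ by a stable set of $w(v)$ copies. This does not change $\tau$, and we now need a smallest partition into cliques.

Group the vertices into sets $V_1,\dots,V_c$ by their neighborhoods in $H_\Delta$. A clique of size at least three has at most one vertex in each $V_j$. Its *type* is the set of indices $j$ that it meets. Any choice of one vertex from each of these $V_j$ is again a clique.

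Try all the at most $(n+1)^{2^c}$ choices for the number of cliques of each type. A choice prescribes the number $k_j$ of vertices that these cliques use in $V_j$. For each $j$, add $k_j$ new vertices with neighborhood $V_j$. Find a largest matching among those covering all new vertices, if there is one. The partners of the new vertices form the prescribed cliques. The other matching edges and the unmatched vertices complete the partition optimally. Return the best partition found. $\square$

### 7.2 The classes defined by $K_{2,3}$ and $W_4$

**Observation 7.2.** *Let $(X,B)$ be a fringed set, or let $X$ be homogeneous and $B=\emptyset$. Fix $x\in X$. Obtain $(G',w')$ by deleting $B\cup(X-\{x\})$ and setting $w'(x)=\chi_w(G[X\cup B])-w(B)$. Then $\chi_w(G)=w(B)+\chi_{w'}(G')$.*

*Proof.* We may assume that colorings cover each $v$ exactly $w(v)$ times. Then exactly $w(B)$ cliques meet $B$, and they lie in $X\cup B$. In a coloring of $G$, at least $w'(x)$ further cliques meet $X$. Discard the cliques meeting $B$, and replace each remaining non-empty intersection with $X$ by $x$. This colors $G'$.

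Conversely, a minimum coloring of $G[X\cup B]$ has $w'(x)$ cliques inside $X$. Substitute them for the occurrences of $x$ in a coloring of $G'$, and add the $w(B)$ other cliques. $\square$

A fringed set can be found in polynomial time, as follows. For each triple $x,x',y$, start with $X=\{x,x'\}$ and $B=\emptyset$. While some $v\notin X\cup B$ is mixed on $X$ or has a neighbor in $B$, put $v$ in $X$ if it is adjacent to $y$, and in $B$ otherwise. Then test whether $(X,B)$ is fringed.

To see that this works, let $(X^*,B^*)$ be fringed, with $x,x'\in X^*$ and with $y\notin X^*\cup B^*$ complete to $X^*$. The process keeps $X\subseteq X^*$ and $B\subseteq B^*$, so it ends with a fringed set. Homogeneous sets and clique cutsets can also be found in polynomial time [12, 23].

**Algorithm 1: COLOR$(G,w)$**

*Input:* a weighted graph that is $(P_5,K_{2,3})$-free or $(P_5,W_4)$-free.
*Output:* a minimum coloring. Perform the first step that applies.

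1. If $G$ is complete, color it directly.
2. If $G$ has a clique cutset, possibly empty, color the two sides recursively, each together with the cutset. Combine the colorings by permuting colors.
3. If there is a homogeneous or fringed set, color $G[X\cup B]$ and then $G'$ recursively. Combine the colorings by Observation 7.2.
4. If $G$ is perfect [3], use the algorithm of Grötschel, Lovász and Schrijver [11].
5. If $G$ is $K_{2,3}$-free, use Lemma 7.1.
6. Replace each vertex $v$ of $G$ by a clique of $G$ of size $w(v)$, and use (C4).

Steps 5 and 6 are polynomial by Theorems 4.2 and 6.3, since substituting cliques preserves bounded clique-width.

The two recursive calls of Step 2 or 3 are made on proper induced subgraphs of total weight at most $n$, and these subgraphs share no edge of $H$. So the recursion has depth at most $n$, and at each depth at most $n^2$ calls get past Step 1. Hence the algorithm is polynomial.

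### 7.3 The class defined by $K_{1,1,3}$

Here we decide $k$-colorability for each $k\le n$. We start with unit weights, and maintain the property that *every center has weight one*.

**Algorithm 2: TEST$(G,w,k)$**

*Input:* a weighted $(P_5,K_{1,1,3})$-free graph whose centers have weight one, and an integer $k$.
*Output:* a $k$-coloring, or a message that none exists. Perform the first step that applies.

1. If $k\le0$ or $G$ is complete, answer directly.
2. If $G$ has a clique cutset, possibly empty, test both sides.
3. If there is a homogeneous set $X$, call COLOR$(G[X],w)$, and test the graph $(G',w')$ of Observation 7.2.
4. If there is a dominated center $u$, test $G-u$.
5. If there is a reducible vertex $y$, let $p,q$ be its pair.
   - If $k\ge w(y)+w(N_G(y))$, test $G-y$.
   - Otherwise let $Z=\{p,q\}\cup(N_H(p)\cap N_H(q))$. Lower the weights on $Z$ by one, and test the result with $k-1$ colors.
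6. Use Lemma 7.1.

In Step 3, $G$ is connected, so some vertex is complete to $X$ in $G$. Hence $G[X]$ is claw-free, and in particular $K_{2,3}$-free, so COLOR applies. If $x$ is a center of $G'$, then $X$ is a stable set of $G$ consisting of centers, and so $w'(x)=1$. Thus the property is maintained.

In Step 4, $u$ has weight one, so it can take a color of the vertex dominating it.

In the first case of Step 5, every $k$-coloring of $G-y$ extends to $y$. In the second case, $p$ and $q$ have weight one and form the only non-adjacent pair of $G$ in $N_G(y)\cup\{y\}$. So they share a color in every $k$-coloring. That color class lies in $Z$, which is a clique of $H$, so it may be taken to be $Z$.

Step 6 is polynomial by Theorem 5.3. Every recursive call has fewer vertices, and the count of Section 7.2 shows that there are polynomially many calls. This completes the proof of Theorem 1.1.

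## 8 Conclusions and open problems

Theorem 1.1, with the results collected in [15], determines the complexity of coloring for every pair of connected five-vertex forbidden induced subgraphs. If smaller connected graphs are also allowed, one further pair is listed as open in [7]. It consists of the claw and the *butterfly*, which is formed by two triangles sharing a vertex. We have not treated this pair.

**Problem 8.1** ([7]). Determine the complexity of coloring (claw, butterfly)-free graphs.

The constants in Theorems 4.2 and 5.3 come from Ramsey's theorem, so our polynomials have very large degree. It would be interesting to have practical algorithms. Finally, each of $K_{2,3}$, $K_{1,1,3}$ and $W_4$ is an induced subgraph of $K_{1,2,3}$, and Lemma 3.4 holds when only this larger graph and $P_5$ are excluded from $G$.

**Problem 8.2.** Can $(P_5,K_{1,2,3})$-free graphs be colored in polynomial time?

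## References

[1] J. Balogh and B. Bollobás, Unavoidable traces of set systems, *Combinatorica* 25 (2005).

[2] A. Char and T. Karthick, Coloring of ($P_5$, 4-wheel)-free graphs, arXiv:2004.01365.

[3] M. Chudnovsky, G. Cornuéjols, X. Liu, P. Seymour and K. Vušković, Recognizing Berge graphs, *Combinatorica* 25 (2005).

[4] M. Chudnovsky, N. Robertson, P. Seymour and R. Thomas, The strong perfect graph theorem, *Ann. of Math.* 164 (2006).

[5] W. H. Cunningham, Decomposition of directed graphs, *SIAM J. Algebraic Discrete Methods* 3 (1982).

[6] K. K. Dabrowski, F. Dross and D. Paulusma, Colouring diamond-free graphs, *J. Comput. System Sci.* 89 (2017); arXiv:1512.07849.

[7] K. K. Dabrowski and D. Paulusma, On colouring $(2P_2,H)$-free and $(P_5,H)$-free graphs, *Inform. Process. Lett.* 134 (2018); arXiv:1712.02447.

[8] G. Ding, B. Oporowski, J. Oxley and D. Vertigan, Unavoidable minors of large 3-connected binary matroids, *J. Combin. Theory Ser. B* 66 (1996).

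[9] S. Gaspers, S. Huang and D. Paulusma, Colouring square-free graphs without long induced paths, arXiv:1805.08270.

[10] D. V. Gribanov, D. S. Malyshev and D. B. Mokeev, Efficient solvability of the weighted vertex coloring problem for some hereditary class of graphs with 5-vertex prohibitions, *J. Appl. Ind. Math.* 14 (2020).

[11] M. Grötschel, L. Lovász and A. Schrijver, Polynomial algorithms for perfect graphs, *Ann. Discrete Math.* 21 (1984).

[12] C. T. Hoàng, On the structure of (banner, odd hole)-free graphs, *J. Graph Theory* 89 (2018).

[13] C. T. Hoàng, M. Kamiński, V. Lozin, J. Sawada and X. Shu, Deciding $k$-colorability of $P_5$-free graphs in polynomial time, *Algorithmica* 57 (2010).

[14] M. Kamiński, V. V. Lozin and M. Milanič, Recent developments on graphs of bounded clique-width, *Discrete Appl. Math.* 157 (2009).

[15] T. Karthick, F. Maffray and L. Pastor, Polynomial cases for the vertex coloring problem, *Algorithmica* 81 (2019); arXiv:1709.07712.

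[16] D. Kobler and U. Rotics, Edge dominating set and colorings on graphs with fixed clique-width, *Discrete Appl. Math.* 126 (2003).

[17] D. Král', J. Kratochvíl, Zs. Tuza and G. J. Woeginger, Complexity of coloring graphs without forbidden induced subgraphs, *Proc. WG 2001*, LNCS 2204.

[18] D. S. Malyshev, The coloring problem for classes with two small obstructions, *Optim. Lett.* 8 (2014).

[19] D. S. Malyshev and O. O. Lobanova, The coloring problem for $\{P_5,\overline{P_5}\}$-free graphs and $\{P_5,K_p-e\}$-free graphs is polynomial, arXiv:1503.02550.

[20] D. S. Malyshev, O. O. Razvenskaya and P. M. Pardalos, The computational complexity of weighted vertex coloring for $\{P_5,K_{2,3},K_{2,3}^+\}$-free graphs, *Optim. Lett.* 15 (2021).

[21] S. Oum and P. Seymour, Approximating clique-width and branch-width, *J. Combin. Theory Ser. B* 96 (2006).

[22] O. O. Razvenskaya and D. S. Malyshev, Efficient solvability of the weighted vertex coloring problem for some two hereditary graph classes, *J. Appl. Ind. Math.* 15 (2021).

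[23] R. E. Tarjan, Decomposition by clique separators, *Discrete Math.* 55 (1985).
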